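\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ash}{\text{!`}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Path}{\mathsf{P}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Tu}{\mathrm{T}}
\newcommand{\Ham}{\mathsf{Ham}}
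\newcommand{\CycHam}{\mathsf{CycHam}}
\newcommand{\Plan}{\mathsf{PlanEq}}
\newcommand{\gcCom}{\mathsf{gcCom}}
\newcommand{\op}[1]{\mathrm{#1}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Nb}{Nb}

\title{Tube algebras and the Koszul property of decorated Hamiltonian paths and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lyskov proved that the contractad $\Ham$ of Hamiltonian paths and its right module $\CycHam$ of Hamiltonian cycles are Koszul. We show that both have a strictly stronger property, and we determine all operads $\cC$ for which the Hadamard product $\Ham\otimes\cC$ keeps it. This gives an infinite family of Koszul contractads and modules, with Lyskov's theorem as the case $\cC=\op{Com}$. We also attach an analogue of $\Ham$ to every operad and decide its Koszulity for ten classical operads. As an application, we prove the conjecture of Gonz\'alez D'Le\'on and Wachs that the M\"obius symmetric function of every graph is $e$-positive up to sign.
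\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The aim of this paper is to strengthen the Koszul theorem for Hamiltonian paths and cycles, and to extend it from a single example to a large class.

A contractad~\cite{Lys23} is a variant of an operad in which the inputs of an operation form a connected graph, and compositions are performed along connected subgraphs, called tubes. The Koszul property is known for several particular contractads, among them the graphical versions of the commutative, Lie, associative and Gerstenhaber operads; see~\cite{Lys23}, and~\cite{KL24,KL25} for later developments. In~\cite{Lys24}, Lyskov organised directed Hamiltonian paths into a contractad $\Ham$ and directed Hamiltonian cycles into a right $\Ham$-module $\CycHam$. His main theorem says that both are Koszul.

Paths and cycles can be decorated. Given an operad $\cC$, the spaces $\Ham(\Gamma)\otimes\cC(V_\Gamma)$ form a contractad $\Ham\otimes\cC$, and $\CycHam\otimes\cC$ is a right module over it. For instance, one may mark some of the vertices, or attach to a path with $m$ edges a polynomial of degree $m$. Koszulity of these objects is not a formal consequence of~\cite{Lys24}: marking a single vertex already destroys the Koszul property of the dual contractad $\Ham^!$ (Remark~\ref{rem:plan}).

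We therefore work with a finer condition. To a contractad $\cP$ and a graph $\Gamma$ we attach the \emph{tube algebra} $\bigoplus_{G\subseteq H}\cP(\Gamma|_H/G)$, where $G$ and $H$ run over tubes. We call $\cP$ \emph{tube-Koszul} if all these associative algebras are Koszul, and similarly for modules. This condition implies the Koszul property (Theorem~\ref{thm:tube}) and is strictly stronger (Example~\ref{ex:plan}). For an operad $\cC$, let $A_{\cC}=\bigoplus_{m\geq0}\cC(m+1)$ be the graded associative algebra with product $\circ_1$. Our main result is the following.

\begin{thm*}[Theorem~\ref{thm:main}, Corollary~\ref{cor:comm}]\hfill
\begin{itemize}
\item[(i)] The contractad $\Ham\otimes\cC$ is tube-Koszul if and only if the algebra $A_{\cC}$ is Koszul. In this case the module $\CycHam\otimes\cC$ is tube-Koszul too, and both are Koszul.
\item[(ii)] Let $A$ be a commutative graded algebra generated in degree one. The contractad $\Gamma\mapsto\Ham(\Gamma)\otimes A_{|V_\Gamma|-1}$ is Koszul if and only if $A$ is.
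\end{itemize}
\end{thm*}

For $\cC=\op{Com}$ we have $A_{\cC}=\kk[x]$, and we get a strengthened form of Lyskov's theorem.

There is a second direction of generalisation. The contractad $\Ham$ arises from the associative operad by killing all compositions along disconnected subgraphs. The same recipe turns any operad $\cO$ into a contractad $\HH(\cO)$.

\begin{thm*}[Theorem~\ref{thm:classical}]
In characteristic zero, if $A_{\cC}$ is Koszul, then $\HH(\cO)$ is Koszul for $\cO=\cC$, $\op{Ass}\otimes\cC$, $\op{Lie}\otimes\cC$ and $\cC^!$. In particular, it is Koszul for the operads $\op{Com}$, $\op{Ass}$, $\op{Lie}$, $\op{Perm}$, $\op{Dias}$, $\op{Leib}$ and $\op{PreLie}$. It is not Koszul for $\op{Zinb}$, $\op{Dend}$ and $\op{Pois}$.
\end{thm*}

The cases $\op{Ass}$ and $\op{Lie}$ are due to Lyskov~\cite{Lys24,Lys23}. His graphical version of the pre-Lie operad, built from rooted spanning trees, is not Koszul, so $\HH(\op{PreLie})$ provides a Koszul substitute.

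Decorating by polynomial rings yields positivity statements for symmetric functions. For $\Ham$ and $\CycHam$ they refine the numerical identities of~\cite[Sec.~5.1]{Lys24}. For the commutative contractad they concern the M\"obius symmetric function $M_\Gamma$ of Gonz\'alez D'Le\'on and Wachs. These authors proved its $e$-positivity, up to sign, for chordal graphs and conjectured it for all graphs~\cite{GW26}.

\begin{thm*}[Corollary~\ref{cor:GW}]
For every connected graph $\Gamma$ on $n$ vertices, the intervals of the multiweighted bond poset are Cohen--Macaulay, and $(-1)^{n-1}M_\Gamma$ is $e$-positive.
\end{thm*}

Several of our tools are adapted from earlier work. Tube algebras are the graphical counterpart of the twisted algebra $\partial\cO$ of an operad. Khoroshkin~\cite{Kho18} related its Koszulity to the PBW property of $\cO^!$, and his examples include the operads built from commutative algebras. Reading the Koszul property off partition posets goes back to Fresse~\cite{Fre04} and Vallette~\cite{Val07}. Proposition~\ref{prop:segre} is modelled on the Backelin--Fr\"oberg theorem on Segre products~\cite{BF85}, see also~\cite[Ch.~3]{PP05}. Lemma~\ref{lem:filt} is the method of Koszul filtrations~\cite{CTV01,Pio05}.

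\subsection*{Organisation} Section~\ref{sec:tube} introduces tube algebras and compares the two Koszul properties. Section~\ref{sec:ham} proves the main theorem. Section~\ref{sec:classical} treats the contractads $\HH(\cO)$. Section~\ref{sec:appl} contains the applications to symmetric functions.

\section{Contractads and tube algebras}\label{sec:tube}
In this section, we express the Koszul property of contractads through finite-dimensional algebras, and then show that it suffices to examine much smaller ones.

\subsection{Graphs and contractads} We start by fixing notation; details can be found in~\cite{Lys23,Lys24}. The ground field $\kk$ is arbitrary, except in Section~\ref{sec:classical}.

The letter $\Gamma$ stands for a finite simple connected graph with vertex set $V=V_\Gamma$, and $n=|V|$. A \emph{tube} is a non-empty set $G\subseteq V$ such that the induced graph $\Gamma|_G$ is connected. We write $\Nb(G)$ for the set of vertices outside $G$ having a neighbour in $G$. A \emph{partition} $I\vdash\Gamma$ is a partition of $V$ into tubes. Contracting its blocks gives the graph $\Gamma/I$, and contracting a single tube gives $\Gamma/G$. A rooted tree with leaves $V$ is \emph{admissible} if the leaves descending from each vertex form a tube. The path graph on $\{1,\dots,n\}$ is $\Path_n$.

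A contractad $\cP$ consists of spaces $\cP(\Gamma)$, functorial under isomorphisms, with unital associative compositions $\circ^\Gamma_G\colon\cP(\Gamma/G)\otimes\cP(\Gamma|_G)\to\cP(\Gamma)$. A right module $\cM$ has compositions $\cM(\Gamma/G)\otimes\cP(\Gamma|_G)\to\cM(\Gamma)$. All components are finite-dimensional, and $\cP(\Path_1)=\kk$. The trivial module $\one$ is $\kk$ on $\Path_1$ and zero elsewhere. A contractad is \emph{binary} if it is generated by $\cP(\Path_2)$.

A quadratic module $\cM$ over a quadratic contractad has a dual comodule $\cM^{\ash}$ and a Koszul complex
\[
(\cM^{\ash}\circ\cP)(\Gamma)=\bigoplus_{I\vdash\Gamma}\cM^{\ash}(\Gamma/I)\otimes\bigotimes_{G\in I}\cP(\Gamma|_G).
\]
Its differential detaches a generator of $\cP$ from the first factor and composes it with the others. The module is \emph{Koszul} if this complex resolves it, and $\cP$ is Koszul if $\one$ is~\cite[Sec.~4.3]{Lys24}. A quadratic contractad and its dual $\cP^!$ are Koszul simultaneously~\cite[Sec.~3]{Lys23}.

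\begin{example}\hfill
\begin{itemize}
\item The commutative contractad has $\gcCom(\Gamma)=\kk$ for all $\Gamma$.
\item The space $\Ham(\Gamma)$ has a basis of directed Hamiltonian paths. A composition inserts a path of $\Gamma|_G$ in place of the vertex $\{G\}$, and is zero if the resulting sequence is not a path.
\item The space $\CycHam(\Gamma)$ has a basis of directed Hamiltonian cycles, and $\Ham$ acts by the same rule. By convention, $\Path_1$ and $\Path_2$ have one cycle each.
\item An operad $\cC$, always symmetric with $\cC(0)=0$ and $\cC(1)=\kk$, gives a contractad $\Gamma\mapsto\cC(V_\Gamma)$. We write $\cP\otimes\cC$ for its componentwise tensor product with $\cP$. If $\cM$ and $\cN$ are right modules over $\cP$ and $\cC$, then $\cM\otimes\cN$ is a right module over $\cP\otimes\cC$.
\end{itemize}
\end{example}

\subsection{Algebras over posets} Let $X$ be a finite poset with a rank function $\rho\colon X\to\mathbb{Z}_{\geq0}$ that increases by one along covers. An \emph{$X$-algebra} $\cA$ consists of finite-dimensional spaces $\cA(x,y)$ for $x\leq y$, with $\cA(x,x)=\kk$, and unital associative products $\cA(y,z)\otimes\cA(x,y)\to\cA(x,z)$. It is a graded algebra over the semisimple ring $\kk^X$. A right module has maps $M(y)\otimes\cA(x,y)\to M(x)$, and a left module has maps $\cA(x,y)\otimes F(x)\to F(y)$. The indecomposable projectives are $\cA(-,y)$ and $\cA(x,-)$ respectively. The simple module at $x$, on either side, is $\kk_x$.

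The groups $\Tor_i(M,\kk_x)$ are computed by the bar complex, whose $i$-th term is
\begin{equation}\label{eq:bar}
\bigoplus_{x=x_0<x_1<\dots<x_i}M(x_i)\otimes\cA(x_{i-1},x_i)\otimes\dots\otimes\cA(x_0,x_1).
\end{equation}
In particular, they depend only on the elements of $X$ lying between $x$ and the support of $M$.

\begin{defi}
A right module $M$ is \emph{$m$-linear} if $\Tor_i(M,\kk_x)=0$ whenever $i\neq m-\rho(x)$. The algebra $\cA$ is \emph{Koszul} if each $\kk_y$ is $\rho(y)$-linear.
\end{defi}

An $m$-linear module is generated in rank $m$, so it vanishes in higher ranks. We denote by $M_{<m}$ the submodule formed by the components of rank less than $m$.

\begin{lemma}\label{lem:ses}
Let $0\to M'\to M\to M''\to0$ be exact, with $M$ being $m$-linear.
\begin{itemize}
\item[(i)] If $M'$ is $(m-1)$-linear, then $M''$ is $m$-linear.
\item[(ii)] If $M''$ is $m$-linear and $M'=M'_{<m}$, then $M'$ is $(m-1)$-linear. In particular, over a Koszul algebra $M_{<m}$ is $(m-1)$-linear.
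\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is immediate from the long exact sequence. In (ii), this sequence allows $\Tor_i(M',\kk_x)\neq0$ only for $i+\rho(x)\in\{m-1,m\}$. For the second value, the term~\eqref{eq:bar} of the bar complex of $M'$ is zero.
\end{proof}

Algebras and modules over the same poset can be tensored componentwise. A chain is \emph{saturated} if all its steps are covers.

\begin{prop}\label{prop:segre}
Let $\cA$ be a Koszul $X$-algebra, and let $\cB$ be an $X$-algebra whose restriction to every saturated chain is Koszul.
\begin{itemize}
\item[(i)] Suppose $X$ has a greatest element of rank at least $m$. Let $M$ be an $m$-linear $\cA$-module. Let $N$ be a right $\cB$-module that vanishes in ranks above $m$ and is $m$-linear on every saturated chain with top of rank $m$. Then $M\otimes N$ is an $m$-linear $\cA\otimes\cB$-module.
\item[(ii)] The algebra $\cA\otimes\cB$ is Koszul.
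\end{itemize}
\end{prop}
\begin{proof}
We prove (i) for all posets at once, by induction on $m$. For $m<0$ the modules are zero.

First let $M=\cA(-,y)$ with $\rho(y)=m$. We may replace $X$ by $X_{\leq y}$. Every element lies on a saturated chain with top $y$, and on this chain $N$ is generated at $y$. So the map $N(y)\otimes\cB(-,y)\to N$ is onto. By Lemma~\ref{lem:ses}(ii), applied on each such chain, its kernel $N'$ satisfies the hypothesis for $m-1$. We obtain an exact sequence
\[
0\to\cA(-,y)_{<m}\otimes N'\to N(y)\otimes(\cA\otimes\cB)(-,y)\to\cA(-,y)\otimes N\to0.
\]
Since $\cA$ is Koszul, $\cA(-,y)_{<m}$ is $(m-1)$-linear. By induction so is the first term, and therefore the last term is $m$-linear.

For a general $M$, take a projective cover $0\to M'\to P\to M\to0$. Then $M'$ is $(m-1)$-linear, and $P\otimes N$ is $m$-linear by the previous step. A saturated chain with top of rank $m-1$ can be prolonged by one cover, so $N_{<m}$ satisfies the hypothesis for $m-1$ by Lemma~\ref{lem:ses}(ii). Thus $M'\otimes N=M'\otimes N_{<m}$ is $(m-1)$-linear by induction, and Lemma~\ref{lem:ses}(i) completes the step.

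For (ii), apply (i) to $X_{\leq y}$ with $M=\kk_y$ and $N=\kk_y$.
\end{proof}

\subsection{Partition algebras} Order the partitions of $\Gamma$ by refinement, with $\rho(I)=n-|I|$ and extreme elements $\hat0$ and $\hat1$. A contractad $\cP$ and a right module $\cM$ define an algebra and a right module over this poset:
\[
\Pi_\Gamma\cP(I,J)=\bigotimes_{H\in J}\cP(\Gamma|_H/I),\qquad \Pi_\Gamma\cM(I)=\cM(\Gamma/I).
\]
Here $\Gamma|_H/I$ is the contraction by the blocks of $I$ contained in $H$. Put $\Syz_i(\cM;\Gamma)=\Tor_i(\Pi_\Gamma\cM,\kk_{\hat0})$. Intervals of our poset are products of posets of the same kind, so the K\"unneth formula gives
\begin{equation}\label{eq:kunneth}
\Tor_\bullet(\Pi_\Gamma\cM,\kk_I)=\Syz_\bullet(\cM;\Gamma/I),\qquad
\Tor_\bullet(\kk_J,\kk_I)=\bigotimes_{H\in J}\Syz_\bullet(\one;\Gamma|_H/I).
\end{equation}
We call $\cM$ \emph{diagonal} if $\Syz_i(\cM;\Gamma)=0$ for all $\Gamma$ and all $i\neq n-1$.

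\begin{lemma}\label{lem:compare}
A contractad is binary and Koszul if and only if $\one$ is diagonal. Over such a contractad, a module $\cM$ is Koszul and generated by $\cM(\Path_1)$ if and only if it is diagonal. In that case $\Syz_{n-1}(\cM;\Gamma)\cong\cM^{\ash}(\Gamma)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:kunneth}, $\one$ is diagonal exactly when all $\Pi_\Gamma\cP$ are Koszul, and $\cM$ is diagonal exactly when all $\Pi_\Gamma\cM$ are $(n-1)$-linear. We use the classical criterion~\cite[Sec.~2]{BGS96}, \cite[Ch.~2, Sec.~3]{PP05}: an algebra is Koszul, or a module over a Koszul algebra is linear, if and only if it is quadratic and its Koszul complex is a resolution. It remains to match the quadratic data.

Let $E=\cP(\Path_2)$, and let $R$ be the relations that $E$ satisfies on three-vertex graphs. A maximal chain of partitions is an admissible binary tree together with an ordering of its inner vertices in which children precede parents. An interval of length two merges either two disjoint pairs of blocks or three blocks. In the first case, the quadratic relations of $\Pi_\Gamma\cP$ say that the two mergers commute; factoring them out forgets the ordering. In the second case they are the relations $R$. These get imposed at every inner edge of a tree, because its ends are consecutive in some ordering. Hence the quadratic part of $\Pi_\Gamma\cP$ is the partition algebra of the contractad presented by $(E,R)$. The same holds for modules, with the relations of $\cM$ on $\Path_2$ imposed at the root. So the two notions of quadraticity agree.

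In the quadratic dual, disjoint mergers anticommute and the other relations are replaced by their annihilators. The same description then identifies the duals of $\Pi_\Gamma\cP$ and $\Pi_\Gamma\cM$ with the partition algebra of $(\cP^{\ash})^*$, whose generators are odd, and the partition module of $(\cM^{\ash})^*$. Therefore the component at $I$ of the classical Koszul complex of $\Pi_\Gamma\cM$ is $(\cM^{\ash}\circ\cP)(\Gamma/I)$. The Koszul complex of $\kk_J$ is a tensor product of such complexes for $\cM=\one$.
\end{proof}

\subsection{Tube-Koszul contractads and modules} Now order the tubes of $\Gamma$ by inclusion, with $\rho(G)=|G|-1$. The \emph{tube algebra} and the \emph{tube module} are
\[
\Tu_\Gamma\cP(G,H)=\cP(\Gamma|_H/G),\qquad \Tu_\Gamma\cM(G)=\cM(\Gamma/G),
\]
with products given by composition at the contracted vertex. For $r\in V$, we put $\Syz_i(\cM;\Gamma,r)=\Tor_i(\Tu_\Gamma\cM,\kk_{\{r\}})$.

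\begin{defi}
A contractad $\cP$ is \emph{tube-Koszul} if $\Tu_\Gamma\cP$ is Koszul for all $\Gamma$. A right module $\cM$ over it is \emph{tube-Koszul} if $\Tu_\Gamma\cM$ is $(n-1)$-linear for all $\Gamma$.
\end{defi}

Since $\Tu_\Gamma\one=\kk_V$, the trivial module over a tube-Koszul contractad is tube-Koszul.

\begin{theorem}\label{thm:tube}
A tube-Koszul contractad $\cP$ is binary and Koszul, and every tube-Koszul module $\cM$ over it is Koszul. Moreover, for each vertex $r$ there is an isomorphism of vector spaces
\begin{equation}\label{eq:recursion}
\cM^{\ash}(\Gamma)\cong\bigoplus_{J\vdash\Gamma,\ \{r\}\in J}\Syz_{|J|-1}(\cM;\Gamma/J,r)\otimes\bigotimes_{H\in J}\cP^{\ash}(\Gamma|_H).
\end{equation}
It can be chosen to preserve any additional grading on $\cP$ and $\cM$.
\end{theorem}
\begin{proof}
Write $\cA=\Pi_\Gamma\cP$, and let $Y$ be the lower set of partitions having $\{r\}$ as a block. Choose a projective resolution of $\Pi_\Gamma\cM$,
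\[
F_q=\bigoplus_K C_q(K)\otimes\cA(-,K).
\]
A non-zero map $\cA(-,K)\to\cA(-,K')$ exists only for $K\leq K'$, so the summands with $K\notin Y$ form a subcomplex. The quotient $D$ is a complex of projective modules supported on $Y$. We claim that
\begin{equation}\label{eq:HD}
H_q(D)(J)=\Syz_q(\cM;\Gamma/J,r)\quad\text{for } J\in Y.
\end{equation}

For a tube $G$ of $\Gamma/J$ containing $r$, let $J[G]$ be obtained from $J$ by merging the blocks in $G$. On these partitions, $\cA$ and $\Pi_\Gamma\cM$ restrict to the parts of $\Tu_{\Gamma/J}\cP$ and $\Tu_{\Gamma/J}\cM$ lying above $\{r\}$. The module $\cA(-,K)$ restricts to zero unless $K\geq J$. If $K\geq J$, let $G_K$ be the image in $\Gamma/J$ of the block of $K$ containing $r$. Then
\[
\cA(J[G],K)=\cA(J[G_K],K)\otimes\Tu_{\Gamma/J}\cP(G,G_K),
\]
so the restriction is projective and generated at $G_K$. Hence $F$ restricts to a projective resolution of the tube module. Tensoring it with $\kk_{\{r\}}$ retains the summands with $G_K=\{r\}$, that is, with $K\in Y$. The result is $D(J)$, which proves~\eqref{eq:HD}.

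By hypothesis, \eqref{eq:HD} vanishes unless $|J|=q+1$. So $H_q(D)$ lives in a single rank and is a sum of simple modules. Since $\hat0\in Y$, we have $D\otimes_{\cA}\kk_{\hat0}=F\otimes_{\cA}\kk_{\hat0}$, and the hyperhomology spectral sequence reads
\[
E^2_{pq}=\bigoplus_{J\in Y,\ |J|=q+1}\Syz_q(\cM;\Gamma/J,r)\otimes\Tor_p(\kk_J,\kk_{\hat0})\ \Longrightarrow\ \Syz_{p+q}(\cM;\Gamma).
\]
Take first $\cM=\one$ and use induction on $n$, the case $n=1$ being trivial. For $n\geq2$, the blocks of $J\in Y$ have fewer than $n$ vertices. By~\eqref{eq:kunneth}, the group $\Tor_p(\kk_J,\kk_{\hat0})$ then vanishes unless $p=n-|J|$. So $E^2$ lies on the line $p+q=n-1$, and $\one$ is diagonal. The same degree count now applies to any tube-Koszul $\cM$. Lemma~\ref{lem:compare} gives the Koszul property, and the degeneration gives~\eqref{eq:recursion}. For the last assertion, start from a graded resolution.
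\end{proof}

\begin{example}\label{ex:plan}
The converse is false. The contractad $\Plan=\Ham^!$ is Koszul, and $\Plan(\Gamma)$ is spanned by the leaf orderings of admissible planar binary trees~\cite{Lys24}. Thus $\dim\Plan(\Path_2)=2$ and $\dim\Plan(\Path_3)=6$. In $\Path_3$, the only tube strictly between $\{1\}$ and $V$ is $\{1,2\}$, and products through it span at most four dimensions. So the tube algebra is not generated in degree one.
\end{example}

\section{Koszulity of decorated Hamiltonian paths and cycles}\label{sec:ham}
In this section, we show that $\Ham$ and $\CycHam$ are tube-Koszul, and then add the decorations. The argument does not use the Koszul theorem of~\cite{Lys24}.

\subsection{Koszul filtrations} We shall verify the Koszul property by the following criterion.

\begin{lemma}\label{lem:filt}
Let $\cA$ be an $X$-algebra, and for each $x$ let $\cF_x$ be a family of left modules containing $\kk_x$. Suppose that every member of $\cF_x$ is reached from $\cA(x,-)$ by a finite sequence of surjections, each with kernel isomorphic to a member of $\cF_y$ for some $y$ covering $x$. Then $\cA$ is Koszul.
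\end{lemma}
\begin{proof}
We show by descending induction on $\rho(x)$ that $\Tor_i(\kk_z,F)=0$ for $F\in\cF_x$ and $i\neq\rho(z)-\rho(x)$. This holds for $\cA(x,-)$. By the long exact sequence and the induction hypothesis for the kernel, it passes along each of the surjections.
\end{proof}

\begin{example}\label{ex:com}
The contractad $\gcCom$ is tube-Koszul. Indeed, the projective left module at $G$ has a basis of tubes $H\supseteq G$. For $R\subseteq\Nb(G)$, let $F(G;R)$ be its quotient spanned by the tubes with $H\cap\Nb(G)\subseteq R$. It is projective for $R=\Nb(G)$ and simple for $R=\varnothing$. For $v\in R$, separating the tubes that contain $v$ gives an exact sequence
\begin{equation}\label{eq:filt}
0\to F(G\cup v;R')\to F(G;R)\to F(G;R\setminus v)\to0,
\end{equation}
where $R'=\Nb(G\cup v)\setminus(\Nb(G)\setminus R)$.
\end{example}

\subsection{Paths and cycles} A Hamiltonian path leaves the contracted vertex in two directions, so here the filtration has two parameters.

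\begin{theorem}\label{thm:paths}
The contractad $\Ham$ is tube-Koszul.
\end{theorem}
\begin{proof}
Let $\cA=\Tu_\Gamma\Ham$. An \emph{arm} at a tube $G$ is a directed path in $\Gamma|_{V\setminus G}$ that is empty or starts in $\Nb(G)$. A Hamiltonian path of $\Gamma|_H/G$ has the form $\bar u\,\{G\}\,w$, where $u$ and $w$ are disjoint arms covering $H\setminus G$, and the bar means reversal. Thus $\cA(G,-)$ has a basis of all pairs $(u,w)$ of disjoint arms at $G$. The product $(u',w')\cdot(u,w)$ equals $(uu',ww')$ if both words are arms at $G$, and is zero otherwise.

For $L,R\subseteq\Nb(G)$, let $F(G;L,R)$ be spanned by the pairs in which $u$ is empty or starts in $L$, and $w$ is empty or starts in $R$. The remaining pairs span a submodule, so $F(G;L,R)$ is a quotient of $\cA(G,-)$. It equals $\cA(G,-)$ for $L=R=\Nb(G)$, and $\kk_G$ for $L=R=\varnothing$. For $v\in R$, consider the sequence
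\begin{equation}\label{eq:hamfilt}
0\to F(G\cup v;L\setminus v,\Nb(v)\setminus G)\to F(G;L,R)\to F(G;L,R\setminus v)\to0,
\end{equation}
where the first map is $(u,w)\mapsto(u,vw)$. This map commutes with concatenation. A pair of words $(u,w)$ is a basis element of the first module exactly when $(u,vw)$ is a basis element of the second. So~\eqref{eq:hamfilt} is an exact sequence of modules. There is a mirror sequence for $v\in L$, and Lemma~\ref{lem:filt} applies.
\end{proof}

\begin{theorem}\label{thm:cycles}
The right $\Ham$-module $\CycHam$ is tube-Koszul.
\end{theorem}
\begin{proof}
Let $M=\Tu_\Gamma\CycHam$, and put $d=|V\setminus G|$. For $d\geq1$, delete the contracted vertex from a cycle. This identifies the basis of $M(G)$ with the directed Hamiltonian paths $z$ of $\Gamma|_{V\setminus G}$ having both ends in $\Nb(G)$. The space $M(V)$ is spanned by the empty word. The product $z\cdot(u,w)$ is $wz\bar u$ if this word is a basis element, and zero otherwise.

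The kernel of $\cA(G,-)\to F(G;L,R)$ is generated by the pairs $(v,\varnothing)$ with $v\notin L$ and $(\varnothing,v)$ with $v\notin R$. Multiplication by $(\varnothing,v)$ maps $M(G\cup v)$ onto the span of the paths starting at $v$. Likewise, $(v,\varnothing)$ produces the paths ending at $v$. So, for $d\geq1$,
\begin{equation}\label{eq:tor0}
M\otimes_{\cA}F(G;L,R)=\big\langle\text{Hamiltonian paths of }\Gamma|_{V\setminus G}\text{ from }R\text{ to }L\big\rangle.
\end{equation}

We claim that $\Tor_i(M,F(G;L,R))=0$ for $0<i<d$. We use induction on $d$ and, for fixed $d$, descending induction on $|L|+|R|$. There is nothing to prove if $d\leq1$ or if the module is projective. Let $d\geq2$, and write~\eqref{eq:hamfilt} as $0\to F'\to F\to F''\to0$; the mirror case is the same. For $0<i<d$, the claim for $F$ gives an exact sequence
\[
0\to\Tor_i(M,F'')\to\Tor_{i-1}(M,F')\to\Tor_{i-1}(M,F).
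\]
If $i>1$, the middle term vanishes by the claim for $d-1$. If $i=1$, the last map is $z\mapsto vz$ in the bases~\eqref{eq:tor0}. Here $z$ starts at a neighbour of $v$ and ends in $L$, so $vz$ is a path from $R$ to $L$, and the map is injective. This proves the claim.

Finally, take $L=R=\varnothing$. Then~\eqref{eq:tor0} is zero for $d\geq1$, and the bar complex~\eqref{eq:bar} has no terms in degrees above $d$. So $\Tor_i(M,\kk_G)=0$ for $i\neq d=n-1-\rho(G)$.
\end{proof}

\subsection{Decorations} For an operad $\cC$ and a right $\cC$-module $\cN$, put
\[
A_{\cC}=\bigoplus_{m\geq0}\cC(m+1),\qquad A_{\cN}=\bigoplus_{m\geq0}\cN(m+1).
\]
The composition $\circ_1$ makes them an ordinary graded algebra and a right module over it; the symmetric group actions are ignored. As usual, $A_{\cN}$ is called Koszul if $\Tor_i^{A_{\cC}}(A_{\cN},\kk)$ is concentrated in weight $i$ for each $i$. This always holds for $\cN=\cC$.

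\begin{prop}\label{prop:decor}
Suppose that $A_{\cC}$ and $A_{\cN}$ are Koszul. If a contractad $\cP$ and its module $\cM$ are tube-Koszul, then so are $\cP\otimes\cC$ and $\cM\otimes\cN$.
\end{prop}
\begin{proof}
We have $\Tu_\Gamma(\cP\otimes\cC)=\Tu_\Gamma\cP\otimes\Tu_\Gamma\cC$, and similarly for modules. Consider a saturated chain of tubes $G_0\subset\dots\subset G_s$, with $G_j=G_{j-1}\cup v_j$. List the vertices of $\Gamma|_{G_j}/G_i$ as $\{G_i\},v_{i+1},\dots,v_j$. This identifies $\Tu_\Gamma\cC(G_i,G_j)$ with $\cC(j-i+1)$, and the product with $\circ_1$. On this chain, the complex~\eqref{eq:bar} for $\kk_{G_j}$ at $G_i$ is the weight $j-i$ part of the bar complex of $A_{\cC}$. If $G_s=V$, the complex for $\Tu_\Gamma\cN$ at $G_i$ is the weight $s-i$ part of the bar complex of $A_{\cN}$. So Proposition~\ref{prop:segre} applies with $m=n-1$.
\end{proof}

We can now prove the main theorem.

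\begin{theorem}\label{thm:main}
For an operad $\cC$, the contractad $\Ham\otimes\cC$ is tube-Koszul if and only if $A_{\cC}$ is Koszul. In this case $\Ham\otimes\cC$ is Koszul, and the module $\CycHam\otimes\cN$ is tube-Koszul and Koszul whenever $A_{\cN}$ is Koszul.
\end{theorem}
\begin{proof}
If $A_{\cC}$ is Koszul, combine Theorems~\ref{thm:paths} and~\ref{thm:cycles} with Proposition~\ref{prop:decor} and Theorem~\ref{thm:tube}.

For the converse, take $\Gamma=\Path_n$ with $n\geq2$. The tubes containing the vertex $1$ form a chain. Between two distinct ones there are exactly two pairs of arms, $(u,\varnothing)$ and $(\varnothing,u)$. Pairs of the same type multiply by concatenation, and pairs of different types multiply to zero. So the complex computing $\Syz_\bullet(\one;\Path_n,1)$ for $\Ham\otimes\cC$ is the sum of two copies of the weight $n-1$ part of the bar complex of $A_{\cC}$. If $\Ham\otimes\cC$ is tube-Koszul, its homology lies in degree $n-1$.
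\end{proof}

Let $A$ be a commutative graded algebra with $A_0=\kk$, generated by a finite-dimensional space $A_1$. It defines an operad $\cO_A(m)=A_{m-1}$, with trivial symmetric group actions and all compositions given by the product. Clearly $A_{\cO_A}=A$.

\begin{cor}\label{cor:comm}
The contractad $\Ham\otimes\cO_A$ is Koszul if and only if $A$ is Koszul. In this case, its module $\CycHam\otimes\cO_A$ is Koszul.
\end{cor}
\begin{proof}
Only the necessity is left to prove. Let $\cP=\Ham\otimes\cO_A$, which is binary, and let $\Gamma$ be the complete graph on $\{0,\dots,m\}$. Define $\pi\colon\Pi_\Gamma\cP(I,J)\to A_{\rho(J)-\rho(I)}$ by sending every path to $1$ and multiplying the decorations. These maps respect products, since $A$ is commutative and no substitution of paths vanishes in a complete graph.

Let $I_j$ consist of $\{0,\dots,j\}$ and singletons. Define $\iota\colon A_{j-i}\to\Pi_\Gamma\cP(I_i,I_j)$ by decorating the increasing path. These maps also respect products, and $\pi\iota$ is the identity. So the weight $m$ part of the bar complex of $A$ is a retract of the complex computing $\Syz_\bullet(\one;\Gamma)$. If $\cP$ is Koszul, its homology lies in degree $m$ by Lemma~\ref{lem:compare}.
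\end{proof}

\begin{example}\label{ex:perm} Here are further operads to which Theorem~\ref{thm:main} applies.
\begin{itemize}
\item The permutative operad $\op{Perm}$ (unrelated to the contractad of permutations in~\cite{Lys24}) marks one input. In a composition, the inner mark is kept if it is inserted at the outer mark, and the outer mark is kept otherwise. The algebra $A_{\op{Perm}}$ is generated by the marks $a=\{1\}$ and $b=\{2\}$, and $b(a-b)=0$. The algebra defined by this relation has dimension $m+1$ in degree $m$, so there are no other relations. In the generators $b$ and $a-b$ it is quadratic monomial, hence Koszul.
\item The operad $\op{ComTrias}$ marks a non-empty set of inputs by the same rule. There is a third generator $c=\{1,2\}$, and the relations are $b(a-b)=b(c-b)=0$, both dimensions being $2^{m+1}-1$. This algebra is Koszul for the same reason.
\item The algebra $A_{\cC\otimes\cC'}$ is the Segre product of $A_{\cC}$ and $A_{\cC'}$, so it is Koszul if they are~\cite{BF85}. Hence any finite number of decorations can be combined.
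\end{itemize}
\end{example}

\section{Hamiltonian contractads of classical operads}\label{sec:classical}
In this section, we replace the associative operad underlying $\Ham$ by other operads. The field has characteristic zero. For the classical operads we refer to~\cite[Ch.~13]{LV12}.

\subsection{The construction} For an operad $\cO$, we set
\[
\HH(\cO)(\Gamma)=\cO(V)\Big/\sum_S\cO(V/S)\circ_S\cO(S),
\]
where $S$ runs over the non-empty subsets of $V$ that are not tubes. A disconnected subset of $\Gamma|_G$ is disconnected in $\Gamma$, and so is the preimage of a disconnected subset of $\Gamma/G$. Hence the compositions descend, and $\HH(\cO)$ is a contractad.

\begin{example}
An ordering of $V$ is a composition along $S$ exactly when $S$ is one of its intervals. All its intervals are tubes exactly when it is a Hamiltonian path. Thus $\HH(\op{Ass})=\Ham$. The contractad $\HH(\op{Com})$ is $\kk$ on complete graphs and zero elsewhere.
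\end{example}

\begin{lemma}\label{lem:H}\hfill
\begin{itemize}
\item[(i)] If $A_{\cC}$ is generated in degree one, then $\HH(\cO\otimes\cC)=\HH(\cO)\otimes\cC$.
\item[(ii)] If $\cO$ is binary quadratic, then so is $\HH(\cO)$. Its relations are those of $\cO$ with the non-admissible terms deleted. The relations of $\HH(\cO)^!$ are those relations of $\cO^!$ that involve only admissible trees.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The maps $\circ_1$ in $\cC$ are onto, and by symmetry so are all partial compositions. So the image of $\circ_S$ in $\cO\otimes\cC$ is its image in $\cO$ tensored with $\cC(V)$.

(ii) The space $\cO(V)$ is spanned by decorated binary trees, modulo relations inserted into trees with one ternary vertex. Passing to $\HH(\cO)$ kills the non-admissible binary trees. If a tree with a ternary vertex is not admissible, all terms of the relation are killed. If it is admissible, the surviving terms are those admissible for the three-vertex graph at the ternary vertex. Finally, the annihilator of the projection of a relation space $R$ to admissible trees is the intersection of $R^\perp$ with their span.
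\end{proof}

In particular, $\HH(\op{Lie})$ is the Lie contractad $\gcCom^!$ of~\cite{Lys23}.

\begin{prop}\label{prop:comlie}
The contractads $\HH(\op{Com})$ and $\HH(\op{Lie})$ are tube-Koszul.
\end{prop}
\begin{proof}
As in Example~\ref{ex:com}, we construct quotients $F(G;R)$ of the projective module at $G$ that fit into the sequences~\eqref{eq:filt}.

For $\HH(\op{Com})$, the projective module has a basis of cliques contained in $\Nb(G)$, including the empty one. Let $F(G;R)$ be spanned by the cliques contained in $R$. Deleting $v$ from the cliques containing it gives~\eqref{eq:filt} with $R'=R\cap\Nb(v)$.

Let $\mathfrak g_\Gamma$ be the Lie algebra generated by $V$ in which non-adjacent vertices commute. Every multilinear bracket on a disconnected set vanishes in it, so $\HH(\op{Lie})(\Gamma)$ is its multilinear part. The part of $\mathfrak g_\Gamma$ of degree one in a vertex $r$ is the $U(\mathfrak g_{\Gamma\setminus r})$-module generated by $r$, with relations $xr=0$ for $x$ not adjacent to $r$. This enveloping algebra is the algebra of a partially commutative monoid~\cite{CF69}, in which words without repeated letters correspond to acyclic orientations of induced subgraphs.

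Consequently, the projective module at $G$ has a basis of acyclic orientations of induced subgraphs of $\Gamma|_{V\setminus G}$ with all sources in $\Nb(G)$. An orientation with a linear extension $v_1,\dots,v_s$ stands for $[v_s,[\dots[v_1,\{G\}]\dots]]$, and the tube algebra acts by appending letters. Appending letters preserves sources, so the orientations with all sources in $R$ span a quotient $F(G;R)$. Deleting $v$ from those having $v$ as a source gives~\eqref{eq:filt} with $R'=(R\cup\Nb(v))\setminus(G\cup v)$.
\end{proof}

\subsection{Classical operads} All ten operads named below are Koszul, but their contractads behave differently.

\begin{theorem}\label{thm:classical}\hfill
\begin{itemize}
\item[(i)] If $A_{\cC}$ is Koszul, then $\HH(\cO)$ is Koszul for $\cO=\cC$, $\op{Ass}\otimes\cC$, $\op{Lie}\otimes\cC$ and $\cC^!$. This includes $\op{Com}$, $\op{Ass}$, $\op{Lie}$, $\op{Perm}$, $\op{Dias}$, $\op{Leib}$ and $\op{PreLie}$.
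\item[(ii)] The contractads $\HH(\op{Zinb})$, $\HH(\op{Dend})$ and $\HH(\op{Pois})$ are not Koszul.
\end{itemize}
\end{theorem}
\begin{proof}
(i) The first three contractads are tube-Koszul by Lemma~\ref{lem:H}(i), Theorem~\ref{thm:paths} and Propositions~\ref{prop:comlie} and~\ref{prop:decor}. By Example~\ref{ex:com}, so is $\gcCom\otimes\cC$. Restricting it to complete graphs shows that $\cC$ is binary quadratic. The relations of $\gcCom\otimes\cC$ are those relations of $\cC$ that involve only admissible trees. By Lemma~\ref{lem:H}(ii), $\HH(\cC^!)$ is its Koszul dual, hence is Koszul. For the list, take $\cC=\op{Com}$ and $\cC=\op{Perm}$, and recall that $\op{Dias}=\op{Ass}\otimes\op{Perm}$, $\op{Leib}=\op{Lie}\otimes\op{Perm}$ and $\op{PreLie}=\op{Perm}^!$.

(ii) \emph{Zinbiel and dendriform operads.} Let $E=\langle\prec,\succ\rangle$ and $x*y=x\prec y+x\succ y$. The dendriform relations equate, in order, the elements of the two rows
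\begin{gather}
(x\prec y)\prec z,\qquad (x\succ y)\prec z,\qquad (x*y)\succ z;\label{eq:left}\\
x\prec(y*z),\qquad x\succ(y\prec z),\qquad x\succ(y\succ z).\label{eq:right}
\end{gather}
Let $\theta$ be the planar tree $((ab)(cd))e$. In both cases we find a summand of the Koszul complex on $\Path_5$ supported on $\theta$, with~\eqref{eq:left} as relations at left inner edges and~\eqref{eq:right} at right ones.

For $\op{Zinb}$, put $x\succ y=y\prec x$. Write its relation $(x\prec y)\prec z=x\prec(y*z)$ for the six orderings of $\Path_3$, and delete the non-admissible terms. The results span the same space as the six elements~\eqref{eq:left}, \eqref{eq:right} with $(x,y,z)=(1,2,3)$. So on path graphs the contractad and its dual are graded by tree shapes, and we take the summand of $\theta$.

For $\op{Dend}$, everything is graded by leaf orderings, and we take the summand of $(3,4,1,2,5)$. Its only non-trivial proper intervals that are tubes are $\{3,4\}$, $\{1,2\}$ and $\{3,4,1,2\}$. So $\theta$ is the only admissible binary tree, and each relation loses one of its sides.

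Let $\alpha,\beta\in E^*$ be dual to $\prec,\succ$, and let $\delta=\alpha-\beta$. With the outer operation written first, the annihilators of~\eqref{eq:left} and~\eqref{eq:right} are spanned by $\beta\otimes\delta$ and $\alpha\otimes\delta$. For a subtree of $\theta$ with $j$ inner vertices, each inner edge thus gives a subspace of $(E^*)^{\otimes j}$. The component of the contractad is dual to the intersection of these subspaces, and that of the dual cocontractad is dual to the quotient by their sum.

The three inner edges of $\theta$ meet at one vertex, where their functionals have the factors $\delta$, $\beta$, $\alpha$. These are pairwise non-proportional, so any two of the subspaces intersect trivially. For subtrees with $j=1,2,3$, the contractad therefore has dimensions $2,1,0$ and the cocontractad has dimensions $2,3,4$. On $\theta$ itself the contractad vanishes. Since $\delta-\alpha+\beta=0$, the three subspaces have a sum of dimension at most $11$, so the cocontractad has dimension $c\geq5$. The terms of our summand correspond to the sets of inner vertices closed under passing to children. Its Euler characteristic is
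\[
c-2\cdot(4\cdot2)+3\cdot(2\cdot2)=c-4\neq0,
\]
so it is not acyclic.

\emph{Poisson operad.} Consider the star with $m$ leaves. Its component is spanned by multilinear words in the operators $x_i$ and $y_i$ of product and bracket with the leaf $i$, applied to the centre. By Lemma~\ref{lem:H}(ii), the relations are
\[
x_ix_j=0,\qquad y_iy_j=y_jy_i,\qquad y_ix_j=x_jy_i,\qquad x_iy_j+x_jy_i=0.
\]
The part without $x$ is one-dimensional. The part with one $x$ is spanned by the words $z_i=x_i\prod_{j\neq i}y_j$, subject to $z_i+z_j=0$ for $i\neq j$. It has dimension one for $m=1,2$ and is zero for $m\geq3$. If $u$ counts the letters $x$, the exponential generating series of the components is $f=e^t+u(t+t^2/2)+O(u^2)$.

Partitions of a star form a Boolean lattice, so by~\eqref{eq:bar} the Euler characteristics of $\Syz_\bullet(\one;-)$ on stars have the series $1/f$. Its coefficient of $u$ is $-(t+t^2/2)e^{-2t}$, in which $t^6/6!$ has coefficient $-48$. Hence the homology for $m=6$ is not concentrated in degree six.
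\end{proof}

\begin{remark}\label{rem:plan}
The binary contractad $\Plan\otimes\op{Perm}$ embeds into $\Gamma\mapsto\op{Dias}(V_\Gamma)$, and $\op{Dias}=\op{Dend}^!$. If it were Koszul, it would be quadratic and equal to $\HH(\op{Dend})^!$, contradicting (ii). So Proposition~\ref{prop:decor} fails with ``Koszul'' in place of ``tube-Koszul''.
\end{remark}

\begin{cor}
The dimension of $\HH(\op{PreLie})(\Gamma)$ is the number of rooted trees on the set $V$ in which every vertex has a $\Gamma$-neighbour in each subtree rooted at one of its children.
\end{cor}
\begin{proof}
The dual contractad $\gcCom\otimes\op{Perm}$ has dimension $n$. By the Koszul property, the dimensions $f(\Gamma)$ are determined by $f(\Path_1)=1$ and
\[
\sum_{I\vdash\Gamma}(-1)^{|I|-1}|I|\prod_{G\in I}f(\Gamma|_G)=0\quad\text{for } n\geq2.
\]
The vertex set of a tree as in the statement is automatically a tube. So with the tree numbers in place of $f$, the sum is a signed count of forests with a distinguished root $r$. Fix $r$ and the forest obtained by deleting it. At least one of its components is adjacent to $r$, and each such component may be attached to $r$ or not. These choices cancel.
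\end{proof}

\section{Positivity of generating functions}\label{sec:appl}
In this section, we decorate by polynomial rings and take characters. We write $h_m$ and $e_m$ for the complete and elementary symmetric functions. A symmetric function is \emph{$e$-positive} if it is a non-negative combination of products of the $e_m$.

\subsection{Graphic functions with symmetric values} For a contractad $\cP$ and a right module $\cM$, define symmetric functions $\Phi_{\cM}(\Gamma)$ recursively by
\begin{equation}\label{eq:Phi}
\sum_{I\vdash\Gamma}(-1)^{|I|-1}\Phi_{\cM}(\Gamma/I)\prod_{G\in I}\dim\cP(\Gamma|_G)\,h_{|G|-1}=\dim\cM(\Gamma)\,h_{n-1}.
\end{equation}
For $\cP=\Ham$ and $\cM=\one$ or $\CycHam$, the coefficients here are numbers of Hamiltonian paths and cycles. Evaluation at $(1,0,0,\dots)$ then recovers the inversion formulas of~\cite[Sec.~5.1]{Lys24}.

\begin{theorem}\label{thm:epos}
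If $\cP$ and $\cM$ are tube-Koszul, then all $\Phi_{\cM}(\Gamma)$ are $e$-positive. In particular, this holds for the $\Ham$-modules $\one$ and $\CycHam$.
\end{theorem}
\begin{proof}
Let $A$ be a polynomial ring in any finite number of variables, graded by monomials. By Proposition~\ref{prop:decor}, $\cP\otimes\cO_A$ and $\cM\otimes\cO_A$ are tube-Koszul. The Euler characteristic of the Koszul complex shows that $\Phi_{\cM}(\Gamma)$ is the character of $(\cM\otimes\cO_A)^{\ash}(\Gamma)$. By~\eqref{eq:recursion} and induction on $n$, it suffices to show that the character $\tau_{\Gamma,r}$ of $\Syz_d(\cM\otimes\cO_A;\Gamma,r)$ is $e$-positive, where $d=n-1\geq1$.

Consider the complex~\eqref{eq:bar} for $\Tu_\Gamma\cM$ at $\{r\}$. For $S\subseteq\{1,\dots,d\}$, let $B_S$ be the sum of the terms in which $x_1,\dots,x_i$ have the set of ranks $S$. Let $h_S$ be the product of the $h_m$ over the gaps $m$ between consecutive elements of $S\cup\{0,d\}$, and define $e_S$ similarly. The decorated complex has homology only in degree $d$, so
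\[
\tau_{\Gamma,r}=\sum_S(-1)^{d-|S|}\dim B_S\cdot h_S.
\]
Put $W=B_{\{1,\dots,d\}}$, and let $R_j\subseteq W$ be the kernel of the multiplication that forgets $x_j$. By quadraticity, $B_S=W/\sum_{j\notin S}R_j$.

Call a collection of subspaces \emph{distributive} if each of them is spanned by a part of one common basis. We use~\cite[Ch.~1, Sec.~7]{PP05}: if all proper subcollections are distributive, and the complex
\[
W\to\bigoplus_jW/R_j\to\bigoplus_{j<l}W/(R_j+R_l)\to\cdots
\]
is exact away from $W$, then the whole collection is distributive. In our case this complex is the bar complex. After omitting $R_j$, the collection splits into a direct sum, over the choices of $x_j$, of tensor products of the collections below and above $x_j$. So distributivity follows by induction on $d$: first for $\cM=\one$, where $R_d=W$ may be discarded, and then for $\cM$.

Choose a common basis, and put $D(b)=\{j\mid b\in R_j\}$ for each of its elements. Then $\dim B_S$ counts the $b$ with $D(b)\subseteq S$, and
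\[
\tau_{\Gamma,r}=\sum_b\sum_{S\supseteq D(b)}(-1)^{d-|S|}h_S.
\]
If $d\notin D(b)$, the inner sum vanishes, as $h_S=h_{S\cup d}$. Otherwise it equals $e_{D(b)}$, by the identity $e_m=\sum(-1)^{m-l}h_{m_1}\cdots h_{m_l}$, summed over the compositions of $m$.
\end{proof}

\subsection{Multiweighted bond posets} An element of the \emph{multiweighted bond poset} of $\Gamma$~\cite{GW26} is a partition in which each block $G$ carries a monomial of degree $|G|-1$ in $x_1,x_2,\dots$. One element lies below another if its partition is finer and, within each block of the coarser partition, the product of its monomials divides the monomial of that block. The \emph{M\"obius symmetric function} is
\[
M_\Gamma=\sum_{\deg w=n-1}\mu\big(\hat0,(V,w)\big)\,w.
\]

To state a formula for it, fix a linear order on $V$. A \emph{search} from $r$ is an ordering $r=v_0,v_1,\dots,v_{n-1}$ of $V$ whose initial segments are tubes. Label $v_i$, for $i\geq1$, by the pair $(p,v_i)$, where $p$ is the least index of a neighbour of $v_i$. Cut $v_1,\dots,v_{n-1}$ into maximal runs of lexicographically increasing labels, and let $\lambda(\sigma)$ be the list of run lengths of the search $\sigma$.

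\begin{cor}\label{cor:GW}
For every connected graph $\Gamma$, all intervals of the multiweighted bond poset are Cohen--Macaulay over any field. The function $\Phi(\Gamma)=(-1)^{n-1}M_\Gamma$ is $e$-positive, and for every vertex $r$ it satisfies
\begin{equation}\label{eq:GW}
\Phi(\Gamma)=\sum_{J\vdash\Gamma,\ \{r\}\in J}\ \Big(\sum_{\sigma}e_{\lambda(\sigma)}\Big)\prod_{H\in J}\Phi(\Gamma|_H),
\end{equation}
where $\sigma$ runs over the searches of $\Gamma/J$ from $r$.
\end{cor}
\begin{proof}
We may work with finitely many variables. Let $A$ be the polynomial ring in them and $\cP=\gcCom\otimes\cO_A$. This contractad is tube-Koszul by Example~\ref{ex:com} and Proposition~\ref{prop:decor}. Fix a weighting of a partition $I$. The monomial basis of the complex~\eqref{eq:bar} computing $\Tor_\bullet(\kk_J,\kk_I)$ over $\Pi_\Gamma\cP$ consists of the chains from this weighting to the weightings of $J$. So for $I<J$ the complex is the sum of the reduced chain complexes of the corresponding open intervals, shifted by two. By Theorem~\ref{thm:tube}, each open interval has homology only in the top degree, which is the Cohen--Macaulay property.

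Taking Euler characteristics shows that $\Phi(\Gamma)$ is the character of $\cP^{\ash}(\Gamma)$. This is the function $\Phi_{\one}(\Gamma)$ for $\gcCom$, which is $e$-positive by Theorem~\ref{thm:epos}.

In the notation of that proof, $\dim B_S$ counts the chains of tubes from $\{r\}$ to $V$ with ranks $S$. Each chain refines to exactly one search whose labels increase within each step. Indeed, at every moment one must take the least label among the vertices of the next tube adjacent to those already chosen. This choice does give increasing labels, since newly adjacent vertices receive a larger first coordinate. So the sets $D(b)$ may be replaced by the sets of ends of runs of searches, and $\tau_{\Gamma,r}=\sum_\sigma e_{\lambda(\sigma)}$. Now~\eqref{eq:GW} is the character of~\eqref{eq:recursion}.
\end{proof}

The M\"obius symmetric function is multiplicative over connected components, so this proves the $e$-positivity conjecture of~\cite{GW26} for all graphs. At $(1,t,0,\dots)$ we have $e_1=1+t$, $e_2=t$ and $e_m=0$ for $m\geq3$. Hence the $\gamma$-positivity of the signless M\"obius polynomial, shown in~\cite{GW26} for chordal graphs, also holds in general.

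\begin{example}
For the four-cycle, the smallest non-chordal graph, formula~\eqref{eq:GW} gives
\[
\Phi=(e_3+3e_2e_1)+2(e_2+e_1^2)e_1+e_1(e_2+e_1^2)=e_3+6e_2e_1+3e_1^3.
\]
\end{example}

For a general operad, the converse in Theorem~\ref{thm:main} concerns the tube-Koszul property. For the ordinary Koszul property we have proved it only when $\cC=\cO_A$.

\begin{question*}
Is $A_{\cC}$ Koszul whenever $\Ham\otimes\cC$ is binary and Koszul? For which Koszul operads $\cO$ is $\HH(\cO)$ Koszul?
\end{question*}

\end{document}
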